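\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{\textsc{A Short Proof of the Two-Colour Characterization of Hoeffding Decomposability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El-Dakkak and Peccati proved that, among non-deterministic infinite
exchangeable sequences of zeros and ones, the Hoeffding decomposable ones are
exactly the i.i.d.\ and the P\'olya sequences. We give a short, self-contained
proof of both implications. The main observation is that, at the first time
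when the predictive probabilities could depart from those of a P\'olya urn,
the difference is a degenerate kernel. Hoeffding decomposability makes this
kernel orthogonal to itself. Weak independence and recursions for moments are
not needed.

\textbf{Key words.} Exchangeable Sequences; Hoeffding Decompositions; P\'olya
Urns; Predictive Probabilities.

\textbf{AMS classifications:} 60G09; 60G99
\end{abstract}

\section{Introduction, notation and statements}

By a classical result going back to Hoeffding [1948], a symmetric statistic of
i.i.d.\ observations is an orthogonal sum of $U$-statistics with degenerate
kernels. Peccati [2004] studied the exchangeable sequences that share this
property, and called them \textsl{Hoeffding decomposable}. He showed that the
property is equivalent to a condition named \textsl{weak independence}
(Theorem 6 of that paper), and that P\'olya sequences have it (Corollary 9).
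El-Dakkak and Peccati [2006, 2008] then proved that, with two colours, i.i.d.\
and P\'olya sequences are the only non-deterministic examples. With three or
more colours there are others: see El-Dakkak, Peccati and Pr\"unster [2014].

The proof in El-Dakkak and Peccati [2006] relies on both of the results of
Peccati just mentioned. It computes the degenerate kernels explicitly, and
uses a symmetrization formula to turn weak independence into a
three-parameter family of combinatorial identities. From these it extracts a
non-linear recursion for the moments of the de Finetti measure, checks that
the leading coefficient never vanishes, and compares the solution with the
moments of a Beta law. We are not aware of an earlier proof by a different
method.

In this note the theorem is derived directly from the definitions. Necessity
is an induction whose step consists of two conditional expectations and one
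inner product. Sufficiency is a count of degrees and dimensions. No result
from the papers above is used in the proof.

\subsection{Preliminaries}

Let $\X=\{X_n:n\geq 1\}$ be an infinite exchangeable sequence with values in
$\{0,1\}$. Write $\X_{[n]}=(X_1,\dots,X_n)$ and $S_n=X_1+\dots+X_n$. By
convention, $S_0=0$ and conditioning on $\X_{[0]}$ means taking the
expectation. The \textsl{de Finetti measure} of $\X$ is the unique
probability $\gamma$ on $[0,1]$ such that
\begin{equation}
\PP(\X_{[n]}=\mathbf{x})=\int_{[0,1]}\theta^{s}(1-\theta)^{n-s}\,
\gamma(\mathrm{d}\theta)  \label{definetti}
\end{equation}
for every $n$ and every $\mathbf{x}\in\{0,1\}^n$ containing $s$ ones. We
assume that $\X$ is \textsl{non-deterministic}, meaning that
$\gamma((0,1))>0$. All the probabilities (\ref{definetti}) are then positive,
so a function on $\{0,1\}^n$ can be identified with the random variable that
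it defines.

A \textsl{kernel of order} $k\geq 1$ is a symmetric function
$\varphi:\{0,1\}^k\to\mathbb{R}$. It is \textsl{degenerate} if
\begin{equation}
\E[\varphi(\X_{[k]})\mid \X_{[k-1]}]=0.  \label{deg}
\end{equation}
By symmetry and exchangeability, one may equivalently condition on any $k-1$
of the variables $X_1,\dots,X_k$. For $n\geq k$, set
\begin{equation*}
U_n\varphi=\sum_{1\leq i_1<\dots<i_k\leq n}\varphi(X_{i_1},\dots,X_{i_k}).
\end{equation*}
Let $SU_k(\X_{[n]})$ be the space of all $U_n\varphi$ with $\varphi$ of order
$k$, and let $SU_0(\X_{[n]})$ be the space of constants. The
\textsl{symmetric Hoeffding spaces} are
\begin{equation*}
SH_k(\X_{[n]})=SU_k(\X_{[n]})\cap SU_{k-1}(\X_{[n]})^{\perp},\qquad
1\leq k\leq n,
\end{equation*}
where orthogonality refers to the inner product $\E[FG]$.

\bigskip

\textbf{Definition A.} We call $\X$ \textsl{Hoeffding decomposable} if, for
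all $n\geq 2$, all $1\leq k\leq n$ and all kernels $\varphi$ of order $k$,
\begin{equation*}
U_n\varphi\in SH_k(\X_{[n]})\quad\Longleftrightarrow\quad
\varphi\text{ is degenerate.}
\end{equation*}

\textbf{Definition B.} We call $\X$ a \textsl{P\'olya sequence} with
parameters $\alpha,\beta>0$ if (\ref{definetti}) holds with the Beta law
$\gamma(\mathrm{d}\theta)=B(\alpha,\beta)^{-1}\theta^{\alpha-1}
(1-\theta)^{\beta-1}\mathrm{d}\theta$.

\subsection{Main result}

\begin{theorem}[El-Dakkak and Peccati]
\label{main}For a non-deterministic infinite exchangeable sequence $\X$ with
values in $\{0,1\}$, the following are equivalent:
\begin{enumerate}
\item $\X$ is Hoeffding decomposable;
\item $\X$ is i.i.d.\ or is a P\'olya sequence.
\end{enumerate}
\end{theorem}

\textbf{Remark.} Several ideas in our proof have precedents. As in El-Dakkak
and Peccati [2006], we fit two parameters to the law of $(X_1,X_2)$ and show
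that they determine everything else. Those authors also observed that
decomposability forces the predictive probabilities to be affine in $S_n$.
Characterizations of Beta laws by affine prediction go back to W.~E.~Johnson
(see Zabell [1982]) and to Diaconis and Ylvisaker [1979]. The fact that
conditional expectations in the Beta--binomial model do not raise the degree
of a polynomial is well known, and is exploited for instance by Diaconis,
Khare and Saloff-Coste [2008]. What we believe to be new is the argument of
Step 2 below, which applies Definition A to a kernel built from the
predictive probabilities themselves.

\bigskip

Section \ref{S:lemmas} records two elementary lemmas, Section \ref{S:proof}
proves Theorem \ref{main}, and Section \ref{S:remarks} gives two by-products
of the argument.

\section{Ancillary lemmas\label{S:lemmas}}

Both lemmas are standard, and are proved for completeness. The first is the
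usual urn description of the sequences in assertion 2.

\begin{lemma}
\label{L:urn}The sequence $\X$ is i.i.d.\ or P\'olya if, and only if, there
exist $p\in(0,1)$ and $c\geq 0$ such that, for every $m\geq 0$,
\begin{equation}
\E[X_{m+1}\mid\X_{[m]}]=L_m,\qquad\text{where}\quad
L_m=\frac{p+cS_m}{1+cm}.  \label{urn}
\end{equation}
\end{lemma}

\begin{proof}
The relations (\ref{urn}) determine the law of $\X$. For $c=0$ they describe
i.i.d.\ trials with parameter $p$. For a P\'olya sequence, (\ref{definetti})
gives
\begin{equation*}
\E[X_{m+1}\mid\X_{[m]}]
=\frac{B(\alpha+S_m+1,\beta+m-S_m)}{B(\alpha+S_m,\beta+m-S_m)}
=\frac{\alpha+S_m}{\alpha+\beta+m}.
\end{equation*}
This is (\ref{urn}) with $c>0$, under the bijection $\alpha=p/c$,
$\beta=(1-p)/c$.
\end{proof}

\begin{lemma}
\label{L:poly}Let $1\leq k\leq n$, and let $\varphi$ be a kernel of order $k$.
\begin{enumerate}
\item[(a)] The map $U_n$ is injective on kernels of order $k$, and
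$SU_k(\X_{[n]})$ consists of the polynomials in $S_n$ of degree at most $k$.
The space $SH_k(\X_{[n]})$ has dimension one.
\item[(b)] $U_n\varphi\in SH_k(\X_{[n]})$ if, and only if,
$\E[\varphi(\X_{[k]})S_n^{\,j}]=0$ for $j=0,\dots,k-1$.
\item[(c)] If $\varphi$ is degenerate, then $\varphi(\X_{[k]})$ is orthogonal
to every polynomial in $X_1,\dots,X_k$ of total degree less than $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A kernel of order $k$ is a function of $s=x_1+\dots+x_k\in\{0,\dots,k\}$,
so the kernels $e_j=\binom{s}{j}$, $0\leq j\leq k$, form a basis. Each set of
$j$ indices lies in $\binom{n-j}{k-j}$ sets of $k$ indices, whence
$U_ne_j=\binom{n-j}{k-j}\binom{S_n}{j}$. These are polynomials in $S_n$ of
degrees $0,\dots,k$. They are linearly independent, because $S_n$ takes
$n+1>k$ values with positive probability. All three claims follow.

(b) By exchangeability,
$\E[(U_n\varphi)S_n^{\,j}]=\binom{n}{k}\E[\varphi(\X_{[k]})S_n^{\,j}]$. Now
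use (a).

(c) A monomial of degree less than $k$ omits one of $X_1,\dots,X_k$.
Condition on the other $k-1$ variables.
\end{proof}

\section{Proof of Theorem \protect\ref{main}\label{S:proof}}

By Lemma \ref{L:urn}, we must show that Hoeffding decomposability is
equivalent to (\ref{urn}). In Steps 1 and 2 we assume that $\X$ is Hoeffding
decomposable, and prove (\ref{urn}) by induction on $m$. In Steps 3 and 4 we
assume (\ref{urn}), and check the two implications in Definition A.

\bigskip

\textbf{Step 1.} Put $p=\E[X_1]=\int\theta\,\gamma(\mathrm{d}\theta)$ and
$q=\E[X_1X_2]=\int\theta^2\gamma(\mathrm{d}\theta)$. Since $\X$ is
non-deterministic, $0<p<1$ and $p^2\leq q<p$. Hence the correlation
$\rho=(q-p^2)/(p-p^2)$ of $X_1$ and $X_2$ lies in $[0,1)$. Every function of
$X_1$ is affine, so $\E[X_2\mid X_1]$ equals the linear regression
$(1-\rho)p+\rho X_1$. With $c=\rho/(1-\rho)$, this gives (\ref{urn}) for
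$m=0$ and $m=1$.

\bigskip

\textbf{Step 2.} Let $k\geq 2$, and suppose that (\ref{urn}) holds for
$m=k-1$. By exchangeability, the difference
\begin{equation*}
\psi=\E[X_{k+1}\mid\X_{[k]}]-L_k
\end{equation*}
is a symmetric function of $\X_{[k]}$, that is, a kernel of order $k$.
Exchangeability and the induction hypothesis give
\begin{align*}
\E[X_{k+1}\mid\X_{[k-1]}]&=\E[X_k\mid\X_{[k-1]}]=L_{k-1},\\
\E[L_k\mid\X_{[k-1]}]&=\frac{(p+cS_{k-1})+cL_{k-1}}{1+ck}=L_{k-1},
\end{align*}
where the last equality uses $p+cS_{k-1}=(1+c(k-1))L_{k-1}$. Subtracting, we
see that \textsl{$\psi$ is degenerate}. Now
\begin{equation}
\E[\psi^2]=\E[\psi\,(X_{k+1}-L_k)]=\E[\psi\,S_{k+1}]-\E[\psi\,(S_k+L_k)].
\label{key}
\end{equation}
By Hoeffding decomposability, $U_{k+1}\psi\in SH_k(\X_{[k+1]})$. The first
term on the right therefore vanishes, by Lemma \ref{L:poly}(b) with $j=1<k$.
The second vanishes by Lemma \ref{L:poly}(c), since $S_k+L_k$ has degree
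$1<k$. Thus $\psi=0$, which is (\ref{urn}) for $m=k$. This proves
$1\Rightarrow 2$.

\bigskip

\textbf{Step 3.} Assume now that (\ref{urn}) holds for every $m$. Since
$X_{m+1}^2=X_{m+1}$, a polynomial of degree at most $j$ in $\X_{[m+1]}$ can
be written as $Q+RX_{m+1}$, where $Q$ and $R$ are polynomials in $\X_{[m]}$
of degrees at most $j$ and $j-1$ (with $R=0$ if $j=0$). Its conditional
expectation given $\X_{[m]}$ is $Q+RL_m$, which again has degree at most $j$.

Fix $1\leq k\leq n$. Applying this for $m=n-1,\dots,k$ shows that
$\E[S_n^{\,j}\mid\X_{[k]}]$ is a polynomial of degree at most $j$ in
$\X_{[k]}$. If $\varphi$ is a degenerate kernel of order $k$, Lemma
\ref{L:poly}(c) then gives $\E[\varphi(\X_{[k]})S_n^{\,j}]=0$ for all $j<k$.
By Lemma \ref{L:poly}(b), $U_n\varphi\in SH_k(\X_{[n]})$.

\bigskip

\textbf{Step 4.} Condition (\ref{deg}) imposes $k$ homogeneous linear
equations, one for each value of $S_{k-1}$, on the $k+1$ values of a kernel.
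So there is a degenerate kernel $\varphi_0\neq 0$ of order $k$. By Step 3 and
Lemma \ref{L:poly}(a), $U_n\varphi_0$ spans $SH_k(\X_{[n]})$. Since $U_n$ is
injective, any kernel $\varphi$ of order $k$ with
$U_n\varphi\in SH_k(\X_{[n]})$ is a multiple of $\varphi_0$, and is therefore
degenerate. This proves $2\Rightarrow 1$, and the theorem.\
\rule{0.5em}{0.5em}

\section{Further remarks\label{S:remarks}}

\textbf{(I)} Step 2 uses very little of Definition A, and so yields two more
characterizations.

\begin{corollary}
The assertions of Theorem \ref{main} are also equivalent to each of the
following:
\begin{enumerate}
\item[3.] for every $k\geq 2$, $\E[X_{k+1}\mid\X_{[k]}]$ is a polynomial in
$S_k$ of degree less than $k$;
\item[4.] $\E[\varphi(\X_{[k]})X_{k+1}]=0$ for every degenerate kernel
$\varphi$ of order $k\geq 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{L:urn} gives $2\Rightarrow 3$, and Lemma \ref{L:poly}(c) gives
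$3\Rightarrow 4$. Under assertion 4, the middle expression in (\ref{key})
equals $-\E[\psi L_k]$, which is zero by Lemma \ref{L:poly}(c). Steps 1 and 2
therefore give $4\Rightarrow 2$.
\end{proof}

The implication $3\Rightarrow 2$ contains the characterization of Beta and
Dirac measures by affine predictive probabilities, due to Diaconis and
Ylvisaker [1979, Theorem 5].

\bigskip

\textbf{(II)} Definition A makes sense for sequences with values in any
finite set $D$, with equalities understood almost surely. Although Theorem
\ref{main} fails when $|D|\geq 3$, the argument of Step 2 survives in the
following form. It may be compared with the partial characterization in the
final section of El-Dakkak and Peccati [2008].

\begin{proposition}
Let $\X$ and $\Y$ be Hoeffding decomposable infinite exchangeable sequences
with values in a finite set $D$. If $(X_1,X_2)$ and $(Y_1,Y_2)$ have the same
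law, then so do $\X$ and $\Y$.
\end{proposition}

\begin{proof}
Suppose that $\X_{[k]}$ and $\Y_{[k]}$ have a common law $\nu$ for some
$k\geq 2$, and fix $a\in D$. Define the symmetric functions
\begin{equation*}
f(\mathbf{x})=\PP(X_{k+1}=a\mid\X_{[k]}=\mathbf{x}),\qquad
g(\mathbf{x})=\PP(Y_{k+1}=a\mid\Y_{[k]}=\mathbf{x}),
\end{equation*}
both set to zero where $\nu(\{\mathbf{x}\})=0$. By exchangeability, $f$ and
$g$ have the same conditional expectation under $\nu$ given the first $k-1$
coordinates, namely the conditional probability that the $k$th coordinate is
$a$. Thus $\psi=f-g$ is degenerate for both sequences.

Let $N_m$ be the number of occurrences of $a$ in $\X_{[m]}$. Since $k\geq 2$,
the statistic $N_{k+1}$ belongs to $SU_{k-1}(\X_{[k+1]})$, its kernel being a
multiple of $N_{k-1}$. Decomposability and exchangeability give
$\E[\psi(\X_{[k]})N_{k+1}]=0$, while degeneracy gives
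$\E[\psi(\X_{[k]})N_k]=0$. Subtracting, we obtain
$\int\psi f\,\mathrm{d}\nu=0$. The same argument for $\Y$ gives
$\int\psi g\,\mathrm{d}\nu=0$, so $\int\psi^2\,\mathrm{d}\nu=0$. As $a$ was
arbitrary, $\X_{[k+1]}$ and $\Y_{[k+1]}$ have the same law, and the result
follows by induction.
\end{proof}

\section*{References}

\begin{description}
\item Diaconis, P., Khare, K. and Saloff-Coste, L. [2008]. Gibbs sampling,
exponential families and orthogonal polynomials. \textit{Statist. Sci.}
\textbf{23}, 151--178.

\item Diaconis, P. and Ylvisaker, D. [1979]. Conjugate priors for exponential
families. \textit{Ann. Statist.} \textbf{7}, 269--281.

\item El-Dakkak, O. and Peccati, G. [2006]. Hoeffding decompositions and
two-colour urn sequences. arXiv:math/0610590.

\item El-Dakkak, O. and Peccati, G. [2008]. Hoeffding decompositions and urn
sequences. \textit{Ann. Probab.} \textbf{36}, 2280--2310.

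\item El-Dakkak, O., Peccati, G. and Pr\"unster, I. [2014]. Exchangeable
Hoeffding decompositions over finite sets: a combinatorial characterization
and counterexamples. \textit{J. Multivariate Anal.} \textbf{131}, 51--64.
arXiv:1205.5138.

\item Hoeffding, W. [1948]. A class of statistics with asymptotically normal
distribution. \textit{Ann. Math. Statist.} \textbf{19}, 293--325.

\item Peccati, G. [2004]. Hoeffding-ANOVA decompositions for symmetric
statistics of exchangeable observations. \textit{Ann. Probab.} \textbf{32},
1796--1829.

\item Zabell, S. L. [1982]. W. E. Johnson's ``sufficientness'' postulate.
\textit{Ann. Statist.} \textbf{10}, 1091--1099.
\end{description}

\end{document}
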